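\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\renewcommand{\labelenumi}{{\rm (\arabic{enumi})}}

\title[Deforming curves together with a Fano 3-fold]{Obstructions to deforming curves together with a Fano 3-fold}
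\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth connected curve on a smooth complex Fano $3$-fold $X$. Let $\rho$ be the number of linear conditions that a first order deformation of $X$ must satisfy for $C$ to extend to it. We show that the Hilbert scheme of $X$ has dimension at most $h^0(N_{C/X})-\rho$ at $[C]$. The only exceptions among all smooth Fano $3$-folds are the double quadrics, on which the bound fails by exactly one for suitable curves. Apart from this exception, every component of a relative Hilbert scheme of curves which lives only over special Fano $3$-folds is therefore generically non-reduced. If these $3$-folds form a locus of codimension $c$, then the component has multiplicity at least $c+1$. The same dimension bound holds for the deformation space of an arbitrary coherent sheaf.
\end{abstract}

\maketitle

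\section{Introduction}
\label{sec:intro}

Let $X$ be a smooth complex Fano $3$-fold and let $C\subset X$ be a smooth connected curve. Deformation theory bounds the dimension of the Hilbert scheme at $[C]$ by
\begin{equation}
\label{eqn:classical}
-K_X.C=\chi(N_{C/X})\ \le\ \dim_{[C]}\Hilb X\ \le\ h^0(N_{C/X}).
\end{equation}
If $H^1(N_{C/X})=0$, then the two bounds agree, and $C$ survives in every small deformation of $X$ by Kodaira's stability theorem \cite{Kodaira}. In general the behavior of $C$ under deformations of $X$ is measured, to first order, by the natural map
$$
\kappa_C\colon H^1(X,T_X)\longrightarrow H^1(C,N_{C/X}).
$$
Its kernel consists of the first order deformations of $X$ to which $C$ extends.

The upper bound in \eqref{eqn:classical} can be strict along a whole component, which is then generically non-reduced. Mumford \cite{Mumford} found the first example, on $\PP^3$. Mukai and Nasu \cite{Mukai-Nasu,Nasu} constructed examples on many other Fano $3$-folds by computing primary obstructions for curves on suitable surfaces. There are also examples which owe their existence to a special choice of $X$, such as the lines on the Fermat quartic \cite{Tennison} and on the Mukai--Umemura $3$-fold (cf.~\cite{KPS}). Dimension statements valid on every member of a deformation family are known mainly for rational curves (cf.~\cite{Coskun-Starr,KPS,BLRT}).

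This paper deals with the following problem, for curves of arbitrary degree and genus. {\em If a family of curves exists only on special Fano $3$-folds, must the corresponding component of the relative Hilbert scheme be non-reduced?} We know of no earlier treatment of it in this generality, and of no place where it is recorded as a conjecture. For other classes of varieties the answer is plainly negative (cf.~Remark~\ref{rmk:other varieties}). We answer it for all smooth Fano $3$-folds by improving the upper bound in \eqref{eqn:classical}.

We call $X$ a {\em double quadric} if $|-K_X|$ defines a double cover of a smooth quadric in $\PP^4$. We put $\varepsilon(X)=1$ in this case, and $\varepsilon(X)=0$ for every other Fano $3$-fold.

\begin{thm}
\label{thm:main1}
For every smooth Fano $3$-fold $X$ and every smooth connected curve $C\subset X$, we have
\begin{equation}
\label{eqn:main}
\dim_{[C]}\Hilb X\ \le\ h^0(N_{C/X})-\rank\kappa_C+\varepsilon(X).
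\end{equation}
In particular, the following hold if $X$ is not a double quadric.
\begin{enumerate}
\item If $\Hilb X$ is smooth at $[C]$, then $C$ extends to every first order deformation of $X$.
\item If $\kappa_C$ is surjective, then $\Hilb X$ is a local complete intersection of dimension $-K_X.C$ at $[C]$, and $C$ deforms to all nearby members of any smooth projective family containing $X$.
\end{enumerate}
\end{thm}

Neither $X$ nor $C$ is assumed to be general, and $H^1(N_{C/X})$ may be arbitrarily large in (1). The answer to the problem is as follows. Here $\Hilb^{sc}$ stands for the open part of the Hilbert scheme formed by the smooth connected curves.

\begin{thm}
\label{thm:main2}
Let $\mathcal X\to T$ be a smooth projective family of Fano $3$-folds over a smooth variety $T$, no fiber of which is a double quadric. Let $\mathcal W$ be an irreducible component of $\Hilb^{sc}(\mathcal X/T)$ whose image in $T$ has codimension $c$. Then the Zariski tangent space of $\Hilb^{sc}(\mathcal X/T)$ has dimension at least $\dim\mathcal W+c$ at every point of $\mathcal W$. Thus $\mathcal W$ has multiplicity at least $c+1$, and every generically reduced component dominates $T$.
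\end{thm}

For curves in projective space this gives statements in which $\kappa_C$ no longer appears.

\begin{cor}
\label{cor:ci}
\begin{enumerate}
\item Let $X\subset\PP^n$ be any smooth Fano $3$-fold which is a complete intersection of type $(e_1,\dots,e_{n-3})$. Then every smooth connected curve $C\subset X$ satisfies
$$
\dim_{[C]}\Hilb X\ \le\ -K_X.C+h^1(N_{C/\PP^n})+\sum_i h^1(\PP^n,\mathcal I_C(e_i)).
$$
\item Let $W$ be a generically reduced component of $\Hilb^{sc}\PP^4$ whose general member lies on a smooth hypersurface of degree $e\le4$. Then a general hypersurface of degree $e$ contains a member of $W$.
\end{enumerate}
\end{cor}

The double quadrics are true exceptions to both theorems.

\begin{ex}
\label{ex:double quadric}
Let $X\to Q$ be a double quadric. Let $S\subset X$ be the inverse image of a general hyperplane section $\PP^1\times\PP^1$ of $Q$, and let $E_1,E_2$ be the pullbacks to $S$ of the two rulings. Take a smooth curve $C\in|3E_1+2E_2|$. Then $\Hilb X$ is smooth at $[C]$, although $\kappa_C\ne0$. For a one-parameter deformation of $X$ to smooth quartics in $\PP^4$, the relative Hilbert scheme is smooth at $[C]$ and is contained in the special fiber near that point. These assertions are proved in \S\ref{subsec:double quadrics}.
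\end{ex}

Theorem~\ref{thm:main1} extends to sheaves. For a coherent sheaf $F$ on $X$, let $\Def(F)$ be the base of its miniversal deformation. Let $\rho(F)$ be the codimension in $H^1(T_X)$ of the linear subspace of first order deformations of $X$ to which $F$ extends flatly.

\begin{thm}
\label{thm:sheaves}
Every coherent sheaf $F$ on a smooth Fano $3$-fold $X$ satisfies
$$
\dim\Def(F)\ \le\ \dim\Ext^1(F,F)-\rho(F)+\varepsilon(X).
$$
\end{thm}

Theorem~\ref{thm:main1}(1) is a statement about first order deformations only. We do not know whether an unobstructed curve extends to all orders.

We outline the proof of \eqref{eqn:main}. Choose a very general surface $S\in|-K_X|$ and a $3$-form $\Omega$ with a simple pole along $S$. The space $H^0(N_{C/X}(-S))$ is Serre dual to $H^1(N_{C/X})$, and it contains the tangent directions of all families of curves along which $C\cap S$ stays fixed. Pairing with a class in the image of $\kappa_C$ therefore produces a $1$-form on the base of such a family. This form has logarithmic poles at infinity. Its periods are integrals over certain $3$-cycles in $X\setminus S$ on which $\Omega$ has period zero. Unless $X$ is a double quadric, we show that all such $3$-cycles are rationally homologous to zero. Hence the $1$-form vanishes, and this limits the number of directions in which $C$ can move.

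Several ingredients have a history. That obstructions can be read from Hodge theory goes back to Bloch \cite{Bloch}. The closest earlier work is that of Clemens \cite{Clemens} on $3$-folds with trivial canonical class, where obstructions to deforming curves are expressed through the Abel--Jacobi map. Our $1$-form is a logarithmic version of the infinitesimal Abel--Jacobi map (cf.~\cite{Welters}). The method of studying objects on a Fano $3$-fold by restricting them to an anticanonical surface is due to Tyurin and to Donaldson and Thomas (cf.~\cite{Thomas}). Differentiating periods in order to raise the order of a pole is Griffiths' technique \cite{Griffiths}.

In \S\ref{sec:preliminaries} we collect facts on anticanonical systems, Hilbert schemes and logarithmic forms. The periods of $\Omega$ are studied in \S\ref{sec:periods}. Theorems~\ref{thm:main1} and \ref{thm:main2} are proved in \S\ref{sec:curves}, and Theorem~\ref{thm:sheaves} in \S\ref{sec:sheaves}.

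\medskip

\paragraph{\bf Notation and Conventions}
The ground field is $\CC$. The letter $X$ always denotes a smooth Fano $3$-fold, so that $H^i(\OO_X)=0$ for $i>0$. We often write $N_C$ for $N_{C/X}$. For a holomorphic vector bundle $\mathcal E$, we write $A^{0,q}(\mathcal E)$ for the space of $C^\infty$ forms of type $(0,q)$ with values in $\mathcal E$.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Anticanonical systems}
\label{subsec:anticanonical}

A general member of $|-K_X|$ is a smooth $K3$ surface by Shokurov's theorem \cite{Shokurov}. By results of Iskovskikh (cf.~\cite[Chapter~2]{IP}), one of the following holds.
\begin{itemize}
\item[({\bf A})] $-K_X$ is very ample.
\item[({\bf B})] $|-K_X|$ is base point free and defines a finite double cover $X\to Y$ of a $3$-fold $Y$ of minimal degree.
\item[({\bf C})] $|-K_X|$ has base points. Then either $X=\PP^1\times D$ for a del Pezzo surface $D$ of degree one, or $X$ is the blow-up of a smooth sextic $V\subset\PP(1,1,1,2,3)$ along a smooth curve cut out by two forms of degree one.
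\end{itemize}
In case ({\bf B}), the variety $Y$ is normal, and it is $\PP^3$, a smooth quadric, a smooth scroll over $\PP^1$, or a cone (cf.~\cite{EH}).

We need a description of the anticanonical map in case ({\bf C}). Both $D$ and $V$ are given by an equation $y^2=x^3+f_4x+f_6$, where $f_4$ and $f_6$ are forms in the variables of weight one. For $\PP^1\times D$, the anticanonical sections are the forms of bidegree $(2,1)$ on $Y=\PP^1\times\PP^1$. For the blow-up of $V$, they are the conics through a point of $\PP^2$, and we let $Y$ be the blow-up of $\PP^2$ at that point. In both cases these sections embed $Y$ into projective space, and
\begin{equation}
\label{eqn:weierstrass}
\pi\colon X\setminus\Bs|-K_X|\longrightarrow Y
\end{equation}
is a family of affine Weierstrass cubics. The base locus is a fiber of $\PP^1\times D\to D$, respectively a fiber of the exceptional divisor. It is thus a smooth rational curve with normal bundle $\OO^{\oplus2}$, respectively $\OO\oplus\OO(-1)$.

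\subsection{Hilbert schemes and anticanonical surfaces}
\label{subsec:hilbert}

Let $\mathcal X\to T$ be a smooth projective family with fiber $X$ over $t\in T$, and let $C\subset X$ be a smooth connected curve. We use two standard facts (cf.~\cite[\S I.2]{Kollar}).
\begin{itemize}
\item[({\bf H1})] Formally at $[C]$, the scheme $\Hilb(\mathcal X/T)$ is cut out by at most $h^1(N_C)$ equations in a smooth $T$-scheme of relative dimension $h^0(N_C)$.
\item[({\bf H2})] There is an exact sequence
$$
0\to H^0(N_C)\to T_{[C]}\Hilb(\mathcal X/T)\to T_tT\to H^1(N_C),
$$
whose last map is the Kodaira--Spencer map followed by $\kappa_C$.
\end{itemize}

Let $\sigma\in H^0(-K_X)$ define a smooth surface $S$. We put $U=X\setminus S$ and $\Omega=1/\sigma$. The $3$-form $\Omega$ generates $\Omega_X^3(\log S)$. By adjunction it identifies $\bigwedge^2N_C\otimes\OO_C(-S)$ with $K_C$, and hence $N_C(-S)$ with $N_C^\vee\otimes K_C$. Serre duality then gives a perfect pairing
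\begin{equation}
\label{eqn:pairing}
H^1(N_C)\times H^0(N_C(-S))\longrightarrow\CC,\qquad
\langle\theta,\xi\rangle=\int_C\Omega(\theta,\xi,\,\cdot\,),
\end{equation}
where $\theta$ is represented by a Dolbeault form.

\begin{lem}
\label{lem:restriction}
On the open subscheme of $\Hilb^{sc}X$ formed by the curves not contained in $S$, the assignment $C\mapsto C\cap S$ defines a morphism $r$ to $\Hilb S$. The kernel of its differential at $[C]$ is $H^0(N_C(-S))\subset H^0(N_C)$.
\end{lem}

\begin{proof}
Since $\sigma$ is a nonzerodivisor on $\OO_C$, intersection with $S$ preserves flatness, and $\mathcal I_C\otimes\OO_S=\mathcal I_{C\cap S/S}$. The differential of $r$ reduces a homomorphism $\mathcal I_C\to\OO_C$ modulo $\sigma$. So it is the restriction map $H^0(N_C)\to H^0(N_C|_{C\cap S})$.
\end{proof}

\subsection{Logarithmic forms}
\label{subsec:log forms}

Contraction with $\Omega$ is an isomorphism $T_X(-\log S)\simeq\Omega_X^2(\log S)$. We call $(\theta,\eta')$ an {\em admissible pair} if $\theta\in A^{0,1}(T_X(-\log S))$ is $\bar\partial$-closed, $\eta'\in A^{0,0}(\Omega_X^3(\log S))$, and the $3$-form
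\begin{equation}
\label{eqn:beta}
\beta=\eta+\eta',\qquad\text{where }\eta:=\theta\lrcorner\,\Omega,
\end{equation}
is closed on $U$. The admissible pairs form a vector space, and each of them defines a class $[\theta]\in H^1(T_X)$.

\begin{dfn}
\label{dfn:null cycles}
We put
$$
\Gamma_S=\Bigl\{\gamma\in H_3(U,\QQ)\Bigm|\int_\gamma\Omega=0\Bigr\}.
$$
We denote by $\Theta_S\subset H^1(T_X)$ the space of classes of the admissible pairs which satisfy $\int_\gamma\beta=0$ for all $\gamma\in\Gamma_S$.
\end{dfn}

\begin{lem}
\label{lem:Theta}
The codimension of $\Theta_S$ in $H^1(T_X)$ is at most $\dim_\QQ\Gamma_S$.
\end{lem}

\begin{proof}
It is enough to show that every class in $H^1(T_X)$ comes from an admissible pair. Since $K_S=0$ and $N_{S/X}$ is ample, we have $H^1(N_{S/X})=0$. So the class lifts to $H^1(T_X(-\log S))$. Let $\theta$ represent a lift, and put $\eta=\theta\lrcorner\,\Omega$. Then $\bar\partial\eta=0$, and $\partial\eta$ is a $\bar\partial$-closed element of $A^{0,1}(\Omega_X^3(\log S))$. As $H^1(\Omega_X^3(\log S))=H^1(\OO_X)=0$, there is an $\eta'$ with $\partial\eta=-\bar\partial\eta'$. Finally $\partial\eta'=0$ for reasons of type, so $\eta+\eta'$ is closed.
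\end{proof}

\section{Periods of a very general anticanonical complement}
\label{sec:periods}

This section shows that $\Gamma_S$ is as small as possible for very general $S$. We begin with a lemma which is needed only in case ({\bf C}). For the facts on $\mathcal D$-modules and perverse sheaves used in its proof, see \cite{HTT,BBD}.

\begin{lem}
\label{lem:weierstrass}
Let $\pi\colon U\to Y^\circ$ be a family of affine Weierstrass cubics over a smooth connected affine surface. Assume that $U$ is smooth, and let $\Omega$ be a nowhere vanishing algebraic $3$-form on $U$. Then $H^3(U,\CC)$ is spanned by the classes of the forms $a\Omega$ with $a\in\OO(Y^\circ)$, together with their complex conjugates.
\end{lem}

\begin{proof}
Adding the section at infinity gives a projective morphism $\bar\pi\colon\bar U\to Y^\circ$ with $\bar U$ smooth and with irreducible fibers. Consider the Gysin triangle
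$$
\QQ_{Y^\circ}[1]\longrightarrow R\bar\pi_*\QQ[3]\longrightarrow R\pi_*\QQ[3]\longrightarrow .
$$
The first term lies in perverse degree one. The first arrow is injective on ${}^p\mathcal H^1$, since it is generically nonzero and $\QQ_{Y^\circ}[2]$ is simple. Hence
$$
P:={}^p\mathcal H^0(R\pi_*\QQ[3])={}^p\mathcal H^0(R\bar\pi_*\QQ[3]).
$$
By the decomposition theorem, $P$ is semisimple and is a direct summand of $R\bar\pi_*\QQ[3]$. A summand of $P$ supported on a curve would give a summand of $R^2\bar\pi_*\QQ=\QQ_{Y^\circ}$ supported on that curve. A summand supported at a point would contribute to $R^3\bar\pi_*\QQ=0$. Both are impossible. Thus $P=\IC(\mathbb V)$, where $\mathbb V$ is the local system of first cohomology groups of the smooth fibers.

Under the Riemann--Hilbert correspondence, $P\otimes\CC$ corresponds to the right $\mathcal D$-module $\mathcal M=\mathcal H^0(\pi_+\omega_U)$. Direct images under affine morphisms are right exact, so
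$$
H^3(U,\CC)=\mathbb H^0(Y^\circ,P\otimes\CC)=\Gamma(\mathcal M)\otimes_{\Gamma(\mathcal D_{Y^\circ})}\OO(Y^\circ).
$$
The form $\Omega$ defines a global section $m$ of $\mathcal M$, and the class of $a\Omega$ is $m\otimes a$. The submodule $m\mathcal D_{Y^\circ}$ corresponds to $\IC(\mathbb V')$ for a local subsystem $\mathbb V'\subset\mathbb V\otimes\CC$. The classes $m\otimes a$ make up exactly the image of $\mathbb H^0(Y^\circ,\IC(\mathbb V'))$.

On a smooth fiber, $\Omega$ induces a nowhere vanishing algebraic $1$-form, which is a constant multiple of $dx/y$. Hence the fibers of $\mathbb V'$ contain the lines $H^{1,0}$, and $\mathbb V'+\overline{\mathbb V'}=\mathbb V\otimes\CC$. By semisimplicity, the surjection $\IC(\mathbb V')\oplus\IC(\overline{\mathbb V'})\to P\otimes\CC$ splits. So it is surjective on $\mathbb H^0$.
\end{proof}

\begin{prop}
\label{prop:periods}
Every nonempty Zariski open subset of $|-K_X|$ contains a smooth surface $S$ with $\dim_\QQ\Gamma_S\le\varepsilon(X)$.
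\end{prop}

\begin{proof}
Choose a general $\sigma_0\in H^0(-K_X)$. Let $\Delta$ be a small ball around $\sigma_0$, all of whose points $\sigma$ define smooth members $S_\sigma$ of the given open set. Put $U=X\setminus S_{\sigma_0}$ and $\Omega=1/\sigma_0$. Parallel transport identifies each group $H_3(X\setminus S_\sigma,\QQ)$ with $H_3(U,\QQ)$. Every $\gamma$ in this group defines a holomorphic function
$$
P_\gamma(\sigma)=\int_\gamma\frac1\sigma
$$
on $\Delta$. There are only countably many $\gamma$. By Baire's theorem we can therefore find $\sigma\in\Delta$ at which $P_\gamma$ vanishes only if it vanishes identically. For this $\sigma$ we have
$$
\Gamma_{S_\sigma}=\Gamma:=\{\gamma\mid P_\gamma\equiv0\}.
$$
It remains to prove that $\dim\Gamma\le\varepsilon(X)$.

Represent $\gamma\in\Gamma$ by a compact cycle in $U$. For $\tau\in H^0(-K_X)$ and small $s\in\CC$, we have
$$
0=P_\gamma(\sigma_0-s\tau)=\sum_{k\ge0}s^k\int_\gamma\Bigl(\frac{\tau}{\sigma_0}\Bigr)^k\Omega .
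$$
Powers of linear forms span every symmetric power. Hence
\begin{equation}
\label{eqn:orthogonal}
\int_\gamma a\,\Omega=0\qquad\text{for all }a\in R,
\end{equation}
where $R\subset\OO(U)$ is the algebra generated by the functions $\tau/\sigma_0$. Since $U$ is smooth and affine, Grothendieck's theorem \cite{Grothendieck} shows that every class in $H^3(U,\CC)$ is represented by a form $a\Omega$ with $a\in\OO(U)$. We now go through the three cases of \S\ref{subsec:anticanonical}.

In case ({\bf A}) we have $R=\OO(U)$, and so $\Gamma=0$.

In case ({\bf B}), let $\iota$ be the covering involution and put $Y^\circ=U/\iota$. This is the complement of a general hyperplane section of $Y$, and $R=\OO(Y^\circ)=\OO(U)^\iota$. The involution acts on $H^0(-K_X)$ by a scalar, so $\iota^*\Omega=\pm\Omega$. The sign is negative. Otherwise the residue of $\Omega$ would descend to a nonzero holomorphic $2$-form on a resolution of $S_{\sigma_0}/\iota$, which is a rational surface. Thus the forms in \eqref{eqn:orthogonal} span the anti-invariant part of $H^3(U,\CC)$, and $\dim\Gamma\le b_3(Y^\circ)$. If $Y$ is $\PP^3$ or a cone, then $Y^\circ$ is an affine cone and is contractible. If $Y$ is a smooth scroll, then $Y^\circ$ is an $\mathbb A^2$-bundle over $\PP^1$. In these cases $b_3(Y^\circ)=0$. If $Y$ is a smooth quadric, then $Y^\circ$ has the homotopy type of the $3$-sphere. Hence $\dim\Gamma\le\varepsilon(X)$.

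In case ({\bf C}), the variety $U$ is the part of the family \eqref{eqn:weierstrass} over the complement $Y^\circ$ of a hyperplane section of $Y$, and $R=\OO(Y^\circ)$. A rational class satisfying \eqref{eqn:orthogonal} is also orthogonal to the conjugates of the forms $a\Omega$. So $\Gamma=0$ by Lemma~\ref{lem:weierstrass}.
\end{proof}

\section{Obstructed curves and non-reduced components}
\label{sec:curves}

\subsection{Families with a fixed anticanonical section}
\label{subsec:fixed section}

We keep the notation $S$, $U$, $\Omega$ of \S\ref{subsec:hilbert}. The next proposition is the heart of the paper.

\begin{prop}
\label{prop:key}
Let $B^\circ\subset\Hilb^{sc}X$ be a smooth connected locally closed curve. Assume that none of the curves $C_b$ $(b\in B^\circ)$ lies on $S$, and that the scheme $C_b\cap S$ does not depend on $b$. Then
$$
\langle\kappa_{C_b}(\vartheta),\xi\rangle=0
$$
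for all $b\in B^\circ$, all $\vartheta\in\Theta_S$ and all $\xi\in T_bB^\circ\subset H^0(N_{C_b}(-S))$.
\end{prop}

The inclusion in the statement comes from Lemma~\ref{lem:restriction}. We divide the proof into two claims, for which we fix the following notation.

Let $f\colon\Sigma^\circ\to B^\circ$ be the universal curve and $\varphi\colon\Sigma^\circ\to X$ the natural map. Let $p_1,\dots,p_l$ be the points of $C_b\cap S$. As a set, $\varphi^{-1}(S)$ is a union of disjoint sections $D_1,\dots,D_l$ of $f$, and $\varphi$ contracts $D_i$ to $p_i$. Around each $p_i$ we choose a small coordinate polydisc $\Delta_i\subset X$ centered at $p_i$, with coordinates $(w,x_1,x_2)$ such that $S=\{w=0\}$. If $u$ is a local equation of $D_i$ in $\Sigma^\circ$, then
\begin{equation}
\label{eqn:local}
\varphi^*w=u^{m}g,\qquad\varphi^*x_j=u\,a_j\quad(j=1,2),
\end{equation}
where $m\ge1$, the function $g$ is a unit, and the $a_j$ are holomorphic.

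We represent $\vartheta$ by an admissible pair $(\theta,\eta')$ whose form $\beta=\eta+\eta'$ has period zero on all of $\Gamma_S$.

\begin{claim}
\label{claim:one-form}
The form $\varphi^*\eta$ extends to a $C^\infty$ form of type $(2,1)$ on $\Sigma^\circ$. Its integral $\alpha$ along the fibers of $f$ is a holomorphic $1$-form on $B^\circ$, with at most simple poles on the smooth completion $B$ of $B^\circ$. Moreover $\alpha(\xi)=\pm\langle\kappa_{C_b}(\vartheta),\xi\rangle$ for $\xi\in T_bB^\circ$.
\end{claim}

\begin{proof}
On $\Delta_i$ the sheaf $\Omega_X^2(\log S)$ is generated by $dx_1\wedge dx_2$ and the two forms $\frac{dw}{w}\wedge dx_j$. By \eqref{eqn:local},
$$
\varphi^*\Bigl(\frac{dw}{w}\wedge dx_j\Bigr)=m\,du\wedge da_j+\frac{dg}{g}\wedge d(ua_j)
$$
has no pole. So logarithmic $2$-forms pull back to regular $2$-forms on $\Sigma^\circ$. This proves the first assertion.

Put $Z=B\setminus B^\circ$. Choose a smooth projective surface $\Sigma$ to which $f$ and $\varphi$ extend, such that $f^{-1}(B^\circ)=\Sigma^\circ$ and $\varphi^{-1}(S)\cup f^{-1}(Z)$ has simple normal crossings. Logarithmic forms pull back to logarithmic forms, and we have just excluded poles along the closures of the $D_i$. Pullback is therefore a homomorphism
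$$
\varphi^*\Omega_X^2(\log S)\longrightarrow K_\Sigma\bigl(f^{-1}(Z)_{\rm red}\bigr)\subset\omega_{\Sigma/B}\otimes f^*K_B(Z).
$$
We apply it to the class of $\eta$ in $H^1(\Omega_X^2(\log S))$, and then apply the trace map $R^1f_*\omega_{\Sigma/B}\to\OO_B$. The result is a global section of $K_B(Z)$. Over $B^\circ$ the trace is a nonzero constant multiple of integration along the fibers. This proves the second assertion.

Finally, let $\tilde\xi$ be a lift of $\xi$ to a $C^\infty$ vector field of type $(1,0)$ along $f^{-1}(b)$. Then $\alpha(\xi)=\pm\int_{C_b}\Omega(\theta,\varphi_*\tilde\xi,\,\cdot\,)$. The last argument of $\Omega$ is tangent to $C_b$, so only the normal components of $\theta$ and $\varphi_*\tilde\xi$ matter. These represent $\kappa_{C_b}(\vartheta)$ and $\xi$, and the formula follows from \eqref{eqn:pairing}.
\end{proof}

\begin{claim}
\label{claim:tube}
For every $C^\infty$ loop $\ell\colon S^1\to B^\circ$ there is a class $\gamma\in\Gamma_S$ such that $\int_\ell\alpha=\int_\gamma\beta$.
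\end{claim}

\begin{proof}
Let $M=S^1\times_{B^\circ}\Sigma^\circ$. This is a closed oriented $3$-manifold. We write $\varphi$ also for the induced map $M\to X$. The inverse image of $S$ in $M$ consists of $l$ circles, one over each $p_i$.

Fix $i$. A general complex linear form $u$ in $w,x_1,x_2$ is a local coordinate on $C_{\ell(t)}$ at $p_i$ for every $t\in S^1$. Indeed, for each $t$ the bad linear forms have real codimension two. Near the $i$-th circle, $M$ then has coordinates $(t,u)$. In these coordinates \eqref{eqn:local} holds with $C^\infty$ functions $g\ne0$ and $a_j$.

For small $\delta>0$, let $M_\delta$ be the complement in $M$ of the $l$ solid tori $\{|u|<\delta\}$. Then $\varphi(M_\delta)\subset U$. To the $i$-th boundary torus of $M_\delta$ we attach a collar $S^1\times S^1\times[0,1]$. We map it to $U$ by
\begin{equation}
\label{eqn:collar}
(t,\psi,s)\longmapsto(w,\,sx_1,\,sx_2),\qquad\text{where }(w,x_1,x_2)=\varphi(t,\delta e^{\sqrt{-1}\psi}),
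\end{equation}
and glue it to $M_\delta$ along $s=1$. We obtain a $3$-chain $\gamma_\delta$ in $U$. Its boundary lies in the union $\Lambda$ of the punctured discs $\{x_1=x_2=0,\ w\ne0\}\subset\Delta_i$.

Since $H_2(\Lambda)=H_3(\Lambda)=0$, we have $H_3(U)\simeq H_3(U,\Lambda)$. Thus $\gamma_\delta$ defines a class $\gamma\in H_3(U,\QQ)$. Varying $\delta$ changes $\gamma_\delta$ by a homotopy of relative cycles, so $\gamma$ does not depend on $\delta$. A closed $3$-form $\omega$ on $U$ restricts to zero on the real surface $\Lambda$. Therefore $\int_\gamma\omega=\int_{\gamma_\delta}\omega$.

Suppose in addition that on each $\Delta_i$ we can write $\omega=\frac{dw}{w}\wedge\omega_2+\omega_3$ with $C^\infty$ forms $\omega_2$ and $\omega_3$. Both $\Omega$ and $\beta$ have this shape. The pullback of $dw/w$ under \eqref{eqn:collar} is $m\sqrt{-1}\,d\psi+dg/g$. It is bounded independently of $\delta$ and does not involve $ds$. The partial derivatives of \eqref{eqn:collar} with respect to $t$ and $\psi$ are bounded, and the one with respect to $s$ is $O(\delta)$. So the integral of $\omega$ over each collar is $O(\delta)$, and
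\begin{equation}
\label{eqn:limit}
\int_\gamma\omega=\lim_{\delta\to0}\int_{M_\delta}\varphi^*\omega .
\end{equation}

Forms of type $(3,0)$ pull back to zero on the complex surface $\Sigma^\circ$. Taking $\omega=\Omega$ in \eqref{eqn:limit} therefore gives $\gamma\in\Gamma_S$. Taking $\omega=\beta$ and using Claim~\ref{claim:one-form} gives
$$
\int_\gamma\beta=\int_M\varphi^*\eta=\int_\ell\alpha .
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Claim~\ref{claim:tube} and the choice of $\beta$, all periods of $\alpha$ on $B^\circ$ vanish. In particular its residues vanish. Its poles are at most simple, so $\alpha$ is holomorphic on the complete curve $B$. A holomorphic $1$-form on $B$ without periods is zero. The last assertion of Claim~\ref{claim:one-form} now gives the result.
\end{proof}

\subsection{The dimension bound}
\label{subsec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
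Since $h^0(N_C)-h^1(N_C)=-K_X.C$, the inequality \eqref{eqn:main} is equivalent to
\begin{equation}
\label{eqn:main2}
\dim_{[C]}\Hilb X\ \le\ -K_X.C+\dim\coker\kappa_C+\varepsilon(X).
\end{equation}
If $C\subset\Bs|-K_X|$, then $H^1(N_C)=0$ by \S\ref{subsec:anticanonical}, and there is nothing to prove. Otherwise Proposition~\ref{prop:periods} provides a smooth $S\in|-K_X|$ such that $C\not\subset S$ and $\dim\Gamma_S\le\varepsilon(X)$.

Let $W$ be an irreducible component of $\Hilb^{sc}X$ through $[C]$, with its reduced structure. We have to bound $\dim W$ by the right hand side of \eqref{eqn:main2}. On a family of curves, $H^1$ commutes with base change. So the spaces $\coker\kappa_{C'}$, for $[C']\in W$, are the fibers of a coherent sheaf on $W$, and their dimension is upper semicontinuous. We may therefore replace $C$ by a general member of $W$, keeping $S$ fixed.

Then $W$ is smooth at $[C]$. By generic smoothness, the morphism $r|_W$ of Lemma~\ref{lem:restriction} is smooth at $[C]$ as a morphism to the closure of its image. Hence the fiber of $r|_W$ through $[C]$ is smooth at $[C]$, and its tangent space is
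$$
\Xi=T_{[C]}W\cap H^0(N_C(-S))\subset H^0(N_C).
$$
By \eqref{eqn:pairing} we have $h^0(N_C(-S))=h^1(N_C)$, and so
\begin{equation}
\label{eqn:Xi lower}
\dim\Xi\ \ge\ \dim W+h^1(N_C)-h^0(N_C)=\dim W+K_X.C .
\end{equation}

Each nonzero $\xi\in\Xi$ is tangent to a smooth connected curve $B^\circ$ inside this fiber. By Proposition~\ref{prop:key}, the space $\Xi$ is orthogonal to $\kappa_C(\Theta_S)$ under the perfect pairing \eqref{eqn:pairing}. With Lemma~\ref{lem:Theta} this gives
\begin{equation}
\label{eqn:Xi upper}
\dim\Xi\ \le\ h^1(N_C)-\dim\kappa_C(\Theta_S)\ \le\ \dim\coker\kappa_C+\varepsilon(X).
\end{equation}
Comparing \eqref{eqn:Xi lower} and \eqref{eqn:Xi upper}, we obtain \eqref{eqn:main2}.

Now assume that $\varepsilon(X)=0$. If $\Hilb X$ is smooth at $[C]$, then its dimension is $h^0(N_C)$, and \eqref{eqn:main} forces $\kappa_C=0$. This is (1). If $\kappa_C$ is surjective, then \eqref{eqn:classical} and \eqref{eqn:main2} give $\dim_{[C]}\Hilb X=h^0(N_C)-h^1(N_C)$. The equations in ({\bf H1}) then restrict to a regular sequence on the fiber. Hence $\Hilb X$ is a local complete intersection at $[C]$, and $\Hilb(\mathcal X/T)\to T$ is flat, thus open, near $[C]$. This is (2).
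\end{proof}

\subsection{Non-reduced components}
\label{subsec:non-reduced}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $[C]\in\mathcal W$, and let $X$ be the fiber containing $C$. Every nonempty fiber of $\mathcal W\to T$ has dimension at least $\dim\mathcal W-(\dim T-c)$ at each of its points. By ({\bf H2}) and Theorem~\ref{thm:main1},
\begin{align*}
\dim T_{[C]}\Hilb(\mathcal X/T)
&\ge h^0(N_C)+\dim T-\rank\kappa_C\\
&\ge\dim_{[C]}\Hilb X+\dim T\\
&\ge\dim\mathcal W+c .
\end{align*}
In characteristic zero, the difference $\dim T_{[C]}\Hilb(\mathcal X/T)-\dim\mathcal W$ at a general point of $\mathcal W$ equals the embedding dimension of the Artinian local ring of $\Hilb(\mathcal X/T)$ at the generic point of $\mathcal W$. This ring therefore has length at least $c+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
In both statements the Fano $3$-folds have very ample anticanonical class, so they are not double quadrics.

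(1) The normal bundle sequence of $C\subset X\subset\PP^n$ gives an exact sequence
$$
\bigoplus_iH^0(\OO_C(e_i))\overset{\partial}{\longrightarrow}H^1(N_{C/X})\longr\to H^1(N_{C/\PP^n}).
$$
The sequence $0\to T_X\to T_{\PP^n}|_X\to N_{X/\PP^n}\to0$ maps to this normal bundle sequence. So the composition of $\partial$ with the restriction map from $\bigoplus_iH^0(\OO_{\PP^n}(e_i))$ factors through $\kappa_C$. Hence
$$
\dim\coker\kappa_C\le h^1(N_{C/\PP^n})+\sum_ih^1(\PP^n,\mathcal I_C(e_i)),
$$
and we conclude by \eqref{eqn:main2}.

(2) Let $\mathcal X\to T$ be the family of all smooth hypersurfaces of degree $e$. There is a dense open subset of $W$ which is a smooth open subscheme of $\Hilb^{sc}\PP^4$, and on which $h^0(\OO_C(e))$ and $h^0(\mathcal I_C(e))$ are constant. Over it, the pairs consisting of a curve and a hypersurface of degree $e$ containing it form a projective bundle. The part of this bundle where the hypersurface is smooth is a nonempty smooth open subscheme of $\Hilb^{sc}(\mathcal X/T)$. It dominates $T$ by Theorem~\ref{thm:main2}.
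\end{proof}

\begin{rmk}
\label{rmk:other varieties}
Both the Fano condition and the dimension matter in Theorem~\ref{thm:main2}. The pairs formed by a line and a smooth sextic in $\PP^4$ containing it make up a smooth component of the relative Hilbert scheme, while a general sextic contains no line. Likewise, the pairs formed by a smooth plane quartic and a smooth cubic $4$-fold containing it make up a smooth component. Such a cubic contains the plane of the curve, and a general cubic $4$-fold contains no plane.
\end{rmk}

\subsection{Double quadrics}
\label{subsec:double quadrics}

We verify Example~\ref{ex:double quadric}. Write $X=X_0$, where
$$
X_t=\{q(x)=ty,\ \ y^2=f(x)\}\subset\PP(1,1,1,1,1,2),
$$
and $q$ and $f$ have degrees $2$ and $4$. For small $t\ne0$, the variety $X_t$ is a smooth quartic. Put $H=-K_X$, so that $H|_S=E_1+E_2$. The double cover $S\to\PP^1\times\PP^1$ pushes $\OO_S$ forward to $\OO\oplus\OO(-2,-2)$. Hence $h^0(S,E_i)=2$ and $h^1(S,E_i)=0$.

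The divisor $C-H=2E_1+E_2$ on $S$ is ample. The sequence
$$
0\to\OO_X\to\mathcal I_C(H)\to\OO_S(H-C)\to0
$$
therefore gives $H^1(\mathcal I_C(H))=0$. Consequently, every infinitesimal deformation of $C$ in the family $\{X_t\}$ lies on a deformation of $S$ cut out by a linear form.

First let $C_A\subset S_A$ be such a deformation inside $X$ itself, over an Artinian local ring $A$. The two rulings extend to the deformed hyperplane section of $Q$, so $E_1$ and $E_2$ extend to $S_A$. Since $H^1(\OO_S)=0$, the curve $C_A$ belongs to $|3E_1+2E_2|$ on $S_A$. To lift $C_A$ over a small extension of $A$, we first lift the linear form. We then lift the equation of $C_A$, which is possible because $H^1(\OO_S(C))=0$. So $\Hilb X$ is smooth at $[C]$.

Next suppose that $C$ extends to $X_t$ over $A=\CC[t]/(t^2)$, and let $C_A\subset S_A$ be as above. Then $C_A-2H$ and $3H-C_A$ extend $E_1$ and $E_2$ to $S_A$. Bases $s_1,s_2$ of $H^0(S,E_1)$ and $s_1',s_2'$ of $H^0(S,E_2)$ lift to $S_A$. The four products $s_is_j'$ form a basis of $H^0(S_A,H)$, and they satisfy
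$$
(s_1s_1')(s_2s_2')=(s_1s_2')(s_2s_1').
$$
Eliminate one of the variables $x_i$ by means of the equation of $S_A$. We have found a quadratic form in the other four variables which vanishes on $S_A$ and is nonzero modulo $t$. On the other hand, the forms of degree two vanishing on the weighted complete intersection $S_A$ are the multiples $a(q-ty)$ with $a\in A$. Such a multiple is free of $y$ only if $a\in(t)$. This contradiction shows that $\kappa_C\ne0$.

It also shows that the tangent space of the relative Hilbert scheme of $\{X_t\}$ at $[C]$ equals that of its smooth closed subscheme $\Hilb X$. Hence the two schemes coincide near $[C]$. \qed

\section{Obstructed sheaves}
\label{sec:sheaves}

We deduce Theorem~\ref{thm:sheaves} from the case of curves, by the classical passage from a sheaf to its syzygies and then to a degeneracy locus.

Let $A'\to A$ be a small extension of Artinian local $\CC$-algebras with kernel $J$, and let $X_{A'}$ be a deformation of $X$. Let $G_1'$ and $G_2'$ be flat deformations on $X_{A'}$ of coherent sheaves $G_1$ and $G_2$. The sequence $0\to J\otimes G_2\to G_2'\to G_2'\otimes A\to0$ shows that
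\begin{equation}
\label{eqn:lifting}
\Ext^i(G_1',G_2')\longrightarrow\Ext^i(G_1'\otimes A,G_2'\otimes A)
\end{equation}
is surjective whenever $\Ext^{i+1}(G_1,G_2)=0$.

We call two objects on $X$ {\em equivalent} if their deformation functors, taken jointly with $X$, are connected by a chain of smooth morphisms commuting with the projections to the deformations of $X$. Equivalent objects extend to the same first order deformations of $X$. Moreover, their miniversal deformation rings on the fixed $3$-fold $X$ agree up to adjoining power series variables. So they have the same difference between embedding dimension and dimension.

\begin{lem}
\label{lem:equivalence}
Every nonzero coherent sheaf $F$ on $X$ is equivalent to a smooth connected curve $C\subset X$.
\end{lem}

\begin{proof}
Below, $L$ denotes $\OO_X(nK_X)$ for an integer $n\gg0$, which is chosen anew at each step. This line bundle extends canonically to all deformations of $X$.

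Choose an exact sequence $0\to F_1\to L^{\oplus N}\to F\to0$, and consider the functor of deformations of this quotient of $L^{\oplus N}$. Since $\Ext^1(L,F)=0$, it is smooth over the deformations of $F$ by \eqref{eqn:lifting}. Next, as $H^1(\OO_X)=0$, we have
$$
\Ext^1(F_1,L)\subset\Ext^2(F,L)=H^1(F\otimes L^{-1}\otimes K_X)^\vee=0 .
$$
So the inclusion of $F_1$ in $L^{\oplus N}$ lifts along every lifting of $F_1$. The lifted map is injective with flat cokernel, because it is injective on the closed fiber. Thus our functor is also smooth over the deformations of $F_1$, and $F$ is equivalent to $F_1$. After three such steps, with $N$ large, we reach a locally free sheaf $E$ of rank $k+1\ge2$.

By Kleiman's Bertini theorem \cite{Kleiman}, a general map $\phi\colon L^{\oplus k}\to E$ degenerates along a smooth curve $C$. This curve is nonempty since $c_2(E\otimes L^{-1})\ne0$ for $n\gg0$. The Hilbert--Burch complex is an exact sequence
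\begin{equation}
\label{eqn:HB}
0\longrightarrow L^{\oplus k}\overset{\phi}{\longrightarrow}E\longrightarrow\mathcal I_C\otimes L'\longrightarrow0,\qquad L'=\det E\otimes L^{-k}.
\end{equation}
By Serre duality and Serre vanishing, $H^1(E\otimes L'^{-1})=H^2(L\otimes L'^{-1})=0$. Hence $H^1(\mathcal I_C)=0$, and $C$ is connected.

The deformations of the pair $(E,\phi)$ are smooth over those of $E$, because $\Ext^1(L,E)=0$. For a deformation of $(E,\phi)$, the Hilbert--Burch complex remains exact, and the maximal minors of $\phi$ define a flat deformation of $C$. We check that the resulting morphism of functors is smooth. By \eqref{eqn:HB} and $H^1(E\otimes L^{-1}\otimes K_X)=H^2(K_X)=0$, we have
$$
\Ext^2(\mathcal I_C\otimes L',L)=H^1(\mathcal I_C\otimes L'\otimes L^{-1}\otimes K_X)^\vee=0 .
$$
Given a lifting of the curve, we can lift $L'$ since $H^2(\OO_X)=0$. We can then lift the extension \eqref{eqn:HB} by \eqref{eqn:lifting}. Its middle term is a flat deformation of $E$, hence locally free. By the Hilbert--Burch theorem, the maximal minors of the lifted map generate the ideal of the given lifting of the curve. So $E$ is equivalent to $C$.
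\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}]
We may assume that $F\ne0$. For the curve $C$ of Lemma~\ref{lem:equivalence}, we have $\rho(F)=\rank\kappa_C$ and
$$
\dim\Ext^1(F,F)-\dim\Def(F)=h^0(N_C)-\dim_{[C]}\Hilb X .
$$
The assertion now follows from \eqref{eqn:main}.
\end{proof}

\end{document}
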